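\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\inner}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\absval}[1]{\lvert #1 \rvert}
\newcommand{\case}[1]{\par\vspace{8pt}\noindent\underline{#1}:\par\nopagebreak\noindent}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Crystal structure on rigged configurations via the Kashiwara embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schilling and Scrimshaw proved that, in every affine type, a highest weight rigged configuration of weight $\lambda$ generates the classical crystal $B(\lambda)$. We give a short proof of this theorem that needs no Stembridge axioms, no folding of Dynkin diagrams and no computer calculation. It consists of a lemma about a single node of the Dynkin diagram, followed by an induction on the number of boxes in which the multiplicity array is a free parameter.
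\end{abstract}

\maketitle

\section{Introduction}

Rigged configurations first appeared in the work of Kerov, Kirillov, and Reshetikhin~\cite{KKR86,KR86} on the Bethe Ansatz, where they label the highest weight vectors in a tensor product. The remaining weight vectors are accounted for by operators $e_a$ and $f_a$ that remove or add one box. The basic fact about these operators is that a highest weight rigged configuration of weight $\lambda$ generates a copy of the crystal $B(\lambda)$. This is due to Schilling~\cite[Thm.~3.7]{S06} in simply-laced types and to Schilling and Scrimshaw~\cite[Thm.~3.10]{SS15} in all affine types.

The known proof has three parts. The simply-laced case rests on Stembridge's local characterization of crystals~\cite{Ste03}. It requires rank two identities such as $e_ae_b^2e_a = e_be_a^2e_b$, whose verification is left to the reader in~\cite{S06}. Next, the rigged configurations of each remaining type are embedded into those of a simply-laced type, and the embedding is compared with the crystal operators case by case. Finally, one needs to know that $B(\lambda)$ embeds in the same way. In~\cite{SS15} this is obtained from a result of Baker~\cite{Bak00}, an analysis of tableaux, and computer calculations in the exceptional types. Kashiwara's similarity theorem~\cite{K96} can replace the third part, but the first two remain. The same route through simply-laced types underlies the model for $B(\infty)$ of Salisbury and Scrimshaw~\cite{SalS15,SalS17}.

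Here we prove the whole theorem, simply-laced and exceptional types included, without a rank two calculation. If the upper bounds on the labels are ignored, the operator $f_a$ does not depend on the multiplicity array $L$, whereas the colabels do. Given a nonempty configuration with nonnegative labels, we choose $L$ so that the smallest colabel at a suitable node is $-1$, and we remove a box from a string with that colabel. This splits off an elementary crystal as a tensor factor, which $B(\infty)$ absorbs by Kashiwara's embedding theorem. By induction, every configuration with nonnegative labels generates $B(\infty)$, and restoring the upper bounds cuts out $B(\lambda)$. The only results that we quote are two standard properties of $B(\infty)$, stated in Theorem~\ref{thm:kashiwara}.

The closest earlier work is~\cite{SalS18}. There Salisbury and Scrimshaw introduced the operators on colabels that we use, and identified them with the $*$-operators of $B(\infty)$ through the criterion of Kashiwara--Saito and Tingley--Webster~\cite{KS97,TW16}. To do so, they proved the relations of Lemmas~\ref{lemma:different} and~\ref{lemma:same} below on the crystal generated by the empty configuration, with $L=0$ and unscaled vacancy numbers. They also noted the resemblance of these operators to the box removal of~\cite{KKR86,KR86}. Our contributions are a shorter proof of the relations, valid for arbitrary labels, multiplicity arrays and scaling factors, and the induction of Proposition~\ref{prop:infinity}, which reaches the nonempty highest weight configurations. We do not consider the filling map, which is the other subject of~\cite{SS15}.

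Section~\ref{sec:background} fixes the notation for crystals and rigged configurations. In Section~\ref{sec:operators} we compare the operators on labels with those on colabels. Section~\ref{sec:structure} contains the induction and the main result, Theorem~\ref{thm:main}.

\section{Background}
\label{sec:background}

Let $\g$ be of affine type, and let $\g_0$ be the finite-dimensional simple Lie algebra with index set $I_0 = \{1,\dotsc,n\}$ obtained by deleting the node $0$. We write $\alpha_a$ and $\alpha_a^\vee$ for its simple roots and coroots, and $A_{ab} = \inner{\alpha_a^\vee}{\alpha_b}$ for its Cartan matrix.

\subsection{Crystals}

By a crystal we mean an abstract $U_q(\g_0)$-crystal~\cite{K93}, so that $\varphi_a(v) = \varepsilon_a(v) + \inner{\alpha_a^\vee}{\wt v}$. The tensor product is associative and adds weights. We order its factors as in~\cite{SS15}:
\begin{equation}
\label{eq:tensor}
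\begin{aligned}
f_a(v_2 \otimes v_1) &= \begin{cases}
f_a v_2 \otimes v_1 & \text{if } \varepsilon_a(v_2) \ge \varphi_a(v_1), \\
v_2 \otimes f_a v_1 & \text{otherwise},
\end{cases} \\
\varepsilon_a(v_2 \otimes v_1) &= \max\bigl( \varepsilon_a(v_1),\ \varepsilon_a(v_2) - \inner{\alpha_a^\vee}{\wt v_1} \bigr).
\end{aligned}
\end{equation}
The \emph{elementary crystal} $Z_a = \{z_a(k) \mid k \in \ZZ\}$ has
\[
\wt z_a(k) = -k\alpha_a, \qquad \varepsilon_a(z_a(k)) = k, \qquad f_a z_a(k) = z_a(k+1),
\]
while $\varepsilon_b = -\infty$ and $f_b = 0$ for $b \ne a$. The crystal $B(\infty)$ is generated under the $f_a$, which never vanish on it, by an element $u_\infty$ of weight $0$ with all $\varepsilon_a(u_\infty) = 0$.

\begin{thm}[Kashiwara]
\label{thm:kashiwara}
\mbox{}
\begin{enumerate}[(1)]
\item For each $a \in I_0$ there is a strict crystal embedding $B(\infty) \to Z_a \otimes B(\infty)$ sending $u_\infty$ to $z_a(0) \otimes u_\infty$.
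\item Let $\lambda$ be a dominant integral weight, and keep only those arrows $v \to f_a v$ of $B(\infty)$ for which $\varphi_a(v) + \inner{\alpha_a^\vee}{\lambda} > 0$. The part of this graph that can be reached from $u_\infty$ is the crystal graph of $B(\lambda)$. The identification preserves each $\varepsilon_a$ and shifts weights by $\lambda$.
\end{enumerate}
\end{thm}

Part~(1) is~\cite[Thm.~2.2.1]{K93}. For part~(2), see~\cite[Thm.~5]{K91} or~\cite[Thm.~3.1]{Nak99}.

\begin{dfn}
The \emph{descendants} of a crystal element $v$ are the nonzero elements $f_{a_r} \dotsm f_{a_1} v$ with $r \ge 0$. We write $v \sim v'$ if there is a bijection between the descendants of $v$ and those of $v'$ that sends $v$ to $v'$, preserves every $\varepsilon_a$, and commutes with every $f_a$ (where $0 \mapsto 0$).
\end{dfn}

The weights of $v$ and $v'$ are allowed to differ. Equation~\eqref{eq:tensor} shows that
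\begin{equation}
\label{eq:sim_tensor}
v_2 \sim v_2', \quad v_1 \sim v_1', \quad \wt v_1 = \wt v_1'
\qquad \Longrightarrow \qquad v_2 \otimes v_1 \sim v_2' \otimes v_1',
\end{equation}
and Theorem~\ref{thm:kashiwara}(1) gives $u_\infty \sim z_a(0) \otimes u_\infty$. We need two consequences. The first is the argument behind~\cite[Prop.~3.2.3]{KS97}, and the second is a version of a fact used in the proof of~\cite[Thm.~4.3]{K03}.

\begin{lemma}
\label{lemma:absorb}
Let $v$ be an element of a crystal.
\begin{enumerate}[(1)]
\item If $\wt v = 0$, and if $\varepsilon_a(v) = 0$ and $v \sim z_a(0) \otimes v$ for all $a \in I_0$, then $v \sim u_\infty$.
\item If $v \sim u_\infty$ and $k \le \inner{\alpha_a^\vee}{\wt v}$, then $z_a(k) \otimes v \sim u_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $y = z_1(0) \otimes \dotsb \otimes z_n(0)$, which has weight $0$ and all $\varepsilon_a(y) = 0$. By~\eqref{eq:sim_tensor}, we have $v \sim y^{\otimes N} \otimes v$ for every $N$. For any $x$ and $j$ we have $\varepsilon_a(x \otimes y) \ge 0 = \varphi_a(y^{\otimes j} \otimes v)$. So on $(x \otimes y) \otimes (y^{\otimes j} \otimes v)$, both $f_a$ and $\varepsilon_a$ are computed from $x \otimes y$ alone. Hence a product of $r < N$ operators $f_a$ changes only the $r$ leftmost copies of $y$ in $y^{\otimes N} \otimes v$, and neither this change nor the resulting values of $\varepsilon_a$ depend on $v$. Since $u_\infty$ also satisfies the hypotheses and $N$ is arbitrary, $v \sim u_\infty$.

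(2) Let $k' = k - \inner{\alpha_a^\vee}{\wt v} \le 0$. Then $z_a(k) \otimes v \sim z_a(k') \otimes u_\infty$ by~\eqref{eq:tensor}. Moreover $z_a(k') \otimes z_a(0) \sim z_a(0)$, because each side has $\varepsilon_a = 0$ and generates one infinite chain of $a$-arrows, on which $\varepsilon_b = -\infty$ for $b \ne a$. Thus~\eqref{eq:sim_tensor} gives
\[
z_a(k') \otimes u_\infty \sim z_a(k') \otimes z_a(0) \otimes u_\infty \sim z_a(0) \otimes u_\infty \sim u_\infty. \qedhere
\]
\end{proof}

\subsection{Rigged configurations}

Suppose first that $\g$ is not of type $A_{2n}^{(2)}$ or $A_{2n}^{(2)\dagger}$. If $\g$ is untwisted, let $\gamma_a$ be the squared length of $\alpha_a$ divided by that of a shortest root. If $\g$ is twisted, let $\gamma_a = 1$. A \emph{multiplicity array} $L$ is a finitely supported family of integers $L_j^{(a)} \ge 0$, where $a \in I_0$ and $j \ge 1$.

Let $\R(L)$ be the set of all $v = (\nu, J)$ consisting of a finite multiset of pairs $(i,x) \in \ZZ_{>0} \times \ZZ$ for each $a \in I_0$. Such a pair is an \emph{$a$-string} of \emph{length} $i$ and \emph{label} $x$. The lengths of the $a$-strings form a partition $\nu^{(a)}$, which has $m_i^{(a)}$ parts equal to $i$. We take the \emph{vacancy numbers} in the form~\cite[Eq.~(3.5)]{SS15}, namely as the integers
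\begin{equation}
\label{eq:vacancy}
p_i^{(a)} = \sum_{j \ge 1} \min(i,j) L_j^{(a)} - \sum_{b \in I_0} \frac{A_{ab}}{\gamma_b} \sum_{j \ge 1} \min(\gamma_a i, \gamma_b j)\, m_j^{(b)} \qquad (i \ge 0).
\end{equation}
They have a constant value $p_\infty^{(a)}$ for large $i$, and the weight of $v$ is given by $\inner{\alpha_a^\vee}{\wt v} = p_\infty^{(a)}$. The \emph{colabel} of an $a$-string $(i,x)$ is $p_i^{(a)} - x$.

No inequalities are imposed in $\R(L)$. We call $v$ \emph{valid} if all its colabels are nonnegative. The set $\RC^*(L;\lambda)$ of \emph{highest weight rigged configurations} consists of the valid elements of dominant weight $\lambda$ whose labels and vacancy numbers are nonnegative.

It is convenient to give every $v$ infinitely many $a$-strings $(0,0)$, which have colabel $0$. We let $-\varepsilon_a(v) \le 0$ be the smallest label of an $a$-string, and put $\varphi_a(v) = \varepsilon_a(v) + p_\infty^{(a)}$.

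\begin{dfn}[\cite{S06,SS15}]
\label{def:operators}
Let $v \in \R(L)$ and $x = -\varepsilon_a(v)$.
\begin{enumerate}[(1)]
\item To obtain $F_a v$, change a longest $a$-string $(\ell, x)$ with label $x$ into $(\ell+1, x-1)$, and keep the colabels of all other strings. For valid $v$, put $f_a v = F_a v$ if $F_a v$ is valid, and $f_a v = 0$ if not.
\item If $x = 0$, put $e_a v = 0$. If $x < 0$, change a shortest $a$-string $(\ell, x)$ with label $x$ into $(\ell-1, x+1)$, deleting it when $\ell = 1$, and keep the colabels of all other strings. The result is $e_a v$.
\end{enumerate}
\end{dfn}

In types $A_{2n}^{(2)}$ and $A_{2n}^{(2)\dagger}$, where $\g_0$ is of type $C_n$ and $B_n$ respectively, the vacancy numbers are
\begin{equation}
\label{eq:vacancy_even}
p_i^{(a)} = \sum_{j \ge 1} \min(i,j) \bigl( L_j^{(a)} + m_j^{(a-1)} - 2m_j^{(a)} + m_j^{(a+1)} \bigr),
\qquad m_j^{(0)} = 0, \quad m_j^{(n+1)} = m_j^{(n)}.
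\end{equation}
The other definitions change only at the node $n$, as in~\cite[Eq.~(2.11), Def.~3.1]{SS15}. In type $A_{2n}^{(2)\dagger}$, an $n$-string of length $i$ has its label in $\ZZ + i/2$, the operators at the node $n$ change the selected label by $1/2$ instead of $1$, and $\inner{\alpha_n^\vee}{\wt v} = 2p_\infty^{(n)}$. In type $A_{2n}^{(2)}$, the labels are integers and each operator at the node $n$ consists of two such half steps. We set these two types aside until the proof of Theorem~\ref{thm:main}.

\section{Crystal operators on labels and colabels}
\label{sec:operators}

In this section $L$ is arbitrary. Our goal is an analogue of Theorem~\ref{thm:kashiwara}(1) for $\R(L)$.

\subsection{The $*$-operators}

Let $\theta$ be the involution of $\R(L)$ that replaces every label by its colabel. Following~\cite{SalS18}, put
\[
F_a^* = \theta F_a \theta, \qquad e_a^* = \theta e_a \theta, \qquad \varepsilon_a^* = \varepsilon_a \theta.
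\]
Thus $F_a^*$ selects a string by its colabel and keeps the labels of all other strings. Each statement below has a mirror image under $\theta$, which we use freely.

\begin{lemma}
\label{lemma:inverse}
We have $\varepsilon_a(F_a v) = \varepsilon_a(v) + 1$ and $e_a F_a v = v$. If $\varepsilon_a(v) = 1$, then $F_a e_a v = v$.
\end{lemma}

\begin{proof}
Let $F_a$ act on $(\ell, x)$. The $a$-strings longer than $\ell$ have labels at least $x+1$, and these drop by $2$. The remaining $a$-strings keep their labels, which are at least $x$. So $(\ell+1, x-1)$ is a shortest $a$-string of minimal label in $F_a v$, which proves the first two claims. If $e_a$ acts on $(\ell, -1)$, then the other $a$-strings of length at least $\ell$ acquire positive labels and the shorter ones keep nonnegative labels. So $F_a$ acts on $(\ell-1, 0)$ in $e_a v$.
\end{proof}

In particular, $F_a$ is injective, and it lowers the weight by $\alpha_a$. Hence $\R(L)$ is a crystal with lowering operators $F_a$ and with their partial inverses as raising operators. The relation $\sim$ on $\R(L)$ always refers to this structure.

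\begin{lemma}
\label{lemma:different}
\mbox{}
\begin{enumerate}[(1)]
\item Let $s$ and $s^*$ be two different strings of $v$, possibly with equal lengths and labels. Suppose that $F_b$ can act on $s$ in both $v$ and $F_a^* v$, and that $F_a^*$ can act on $s^*$ in both $v$ and $F_b v$. Then $F_b F_a^* v = F_a^* F_b v$.
\item If $a \ne b$, then $\varepsilon_a^*(F_b v) = \varepsilon_a^*(v)$, $\varepsilon_b(F_a^* v) = \varepsilon_b(v)$, and $F_b F_a^* v = F_a^* F_b v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both products in~(1) lengthen $s$ and $s^*$, and lower the label of $s$ and the colabel of $s^*$ by $1$. Both change the label of any other string by the amount that the new box of $s$ contributes to its vacancy number. So they agree. If $a \ne b$, then $F_b$ preserves the lengths and colabels of all $a$-strings, and $F_a^*$ preserves the lengths and labels of all $b$-strings. This gives~(2).
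\end{proof}

\subsection{Operators at a single node}

Define $\kappa_a(v) = \varepsilon_a(v) + \varepsilon_a^*(v) + p_\infty^{(a)}$.

\begin{lemma}
\label{lemma:same}
For every $v \in \R(L)$ we have $\kappa_a(v) \ge 0$, and the following hold.
\begin{enumerate}[(1)]
\item If $\kappa_a(v) = 0$, then $F_a v = F_a^* v$.
\item If $\kappa_a(v) \ge 1$, then $\varepsilon_a^*(F_a v) = \varepsilon_a^*(v)$ and $\varepsilon_a(F_a^* v) = \varepsilon_a(v)$.
\item If $\kappa_a(v) \ge 2$, then $F_a F_a^* v = F_a^* F_a v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Strings are $a$-strings unless we say otherwise. Throughout the proof we add the constant $\varepsilon_a(v)$ to their labels and the constant $\varepsilon_a^*(v)$ to their colabels, and we write a string as $[\text{length};\text{label},\text{colabel}]$. In $v$, the smallest label and the smallest colabel are then both $0$, and the label and colabel of a string of length $i$ add up to
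\[
g(i) := p_i^{(a)} + \varepsilon_a(v) + \varepsilon_a^*(v).
\]
Note that $g(\infty) = \kappa_a(v)$. Put $d_i(b,j) = \min(\gamma_a (i+1), \gamma_b j) - \min(\gamma_a i, \gamma_b j)$. By~\eqref{eq:vacancy},
\[
g(i+1) - g(i) = w_i - 2\sum_{j > i} m_j^{(a)},
\qquad \text{where} \quad
w_i = \sum_{j > i} L_j^{(a)} + \sum_{b \ne a} \sum_{j \ge 1} \frac{\absval{A_{ab}}}{\gamma_b}\, d_i(b,j)\, m_j^{(b)}.
\]
Every term of $w_i$ is nonnegative and weakly decreasing in $i$. This has three consequences.
\begin{enumerate}[(a)]
\item For $i \ge 1$ we have $g(i-1) + g(i+1) \le 2g(i) + 2m_i^{(a)}$, with equality exactly when $w_{i-1} = w_i$. So $g$ is concave between consecutive string lengths. From the largest length on, it is concave and weakly increasing. As $g \ge 0$ at all string lengths, including $0$, we get $g \ge 0$ everywhere. In particular $\kappa_a(v) \ge 0$.
\item Suppose that $g(i) \ge c$, and that $g > c$ at $\infty$ and at all string lengths greater than $i$. Then $g(i+1) > c$, by concavity between $i$ and the next string length (or $\infty$).
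\item Lengthening a string of length $i$ raises $p_j^{(b)}$ by $\absval{A_{ba}}\, d_i(b,j)/\gamma_a$ for $b \ne a$. So its effect on the vacancy numbers of the $b$-strings depends only on the number $w_i$, and there is no effect if $w_i = 0$.
\end{enumerate}

Let $F_a$ and $F_a^*$ act in $v$ on the strings $s = [\ell; 0, g(\ell)]$ and $s^* = [\ell^*; g(\ell^*), 0]$. We choose these to be different members of the multiset whenever possible. Strings longer than $\ell$ have positive labels, and strings longer than $\ell^*$ have positive colabels. The operator $F_a$ turns $s$ into
\begin{equation}
\label{eq:new_string}
[\ell+1;\, -1,\ g(\ell+1) - 1].
\end{equation}

\smallskip
(1) Let $i$ be the largest string length. By~(a), $g(i) = g(i+1) = 0$, and hence $w_i = 0$. Both operators turn a string $[i; 0, 0]$ into $[i+1; -1, -1]$, and by~(c) they change no other label.

\smallskip
(2) By symmetry it suffices to prove the first equation. By~(b) we have $g(\ell+1) \ge 1$, so no colabel in $F_a v$ is negative. We must find one that is $0$. If $s \ne s^*$, then $s^*$ provides it, and if $g(\ell+1) = 1$, then~\eqref{eq:new_string} does.

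Suppose therefore that $s = s^*$ and $g(\ell+1) \ge 2$. Then $g(\ell) = 0$, and $s$ is the only string of length $\ell$, since a second one could serve as $s^*$. In particular $\ell \ge 1$, and~(a) forces $g(\ell-1) = 0$ and $g(\ell+1) = 2$. Let $t$ be a longest string shorter than $s$, and let $k$ be its length. On the interval $[k, \ell]$, the function $g$ is concave and nonnegative and vanishes at $\ell-1$ and $\ell$, so it vanishes identically. Thus equality holds in~(a) for $k < i \le \ell$, and we have shown that
\begin{equation}
\label{eq:flat}
t = [k; 0, 0], \qquad g(k+1) = 0, \qquad g(\ell+1) = 2, \qquad w_k = w_\ell.
\end{equation}
The string $t$ still has colabel $0$ in $F_a v$.

\smallskip
(3) Let $h = \max(\ell, \ell^*)$. We have $g \ge 2$ at $\infty$ and at all string lengths greater than $h$. Also $g(h+1) \ge 1$ by~(b).

\case{Case $g(h+1) \ge 2$ and $s \ne s^*$}
The string~\eqref{eq:new_string} has a positive colabel if $\ell = h$. If $\ell < h$, it has a nonnegative colabel and length at most $\ell^*$. So $F_a^*$ can still act on $s^*$ in $F_a v$. Symmetrically, $F_a$ can act on $s$ in $F_a^* v$, and Lemma~\ref{lemma:different}(1) applies.

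\case{Case $g(h+1) \ge 2$ and $s = s^*$}
Here~\eqref{eq:flat} holds. So $F_a$ turns $s$ into $[\ell+1; -1, 1]$, after which $F_a^*$ acts on $t$. Altogether, $F_a^* F_a$ performs
\[
[k; 0, 0],\ [\ell; 0, 0] \longmapsto [k+1; -1, -1],\ [\ell+1; -1, -1].
\]

\case{Case $g(h+1) = 1$}
No string has length $h+1$. Applying~(b) with $c = 1$ at $i = h$ and at $i = h+1$ gives $g(h) = 0$ and $g(h+2) \ge 2$. Hence $\ell = \ell^* = h$, and~(a) gives $g(h+2) = 2$ and $w_h = w_{h+1}$. So $F_a$ turns $s$ into $[h+1; -1, 0]$, after which $F_a^*$ acts on the same string. Altogether, $F_a^* F_a$ performs
\[
[h; 0, 0] \longmapsto [h+2; -1, -1].
\]

In the last two cases, any other $a$-string loses $2$ from both its label and its colabel if it is longer than $h$, and is unchanged otherwise. By~(c), the label and colabel of a $b$-string with $b \ne a$ rise by equal amounts. The hypotheses of each case and this description of $F_a^* F_a v$ are symmetric in labels and colabels, so $F_a F_a^* v$ has the same description.
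\end{proof}

\subsection{Splitting off an elementary crystal}

As in~\cite[Prop.~1.4]{TW16}, the relations just proved amount to the tensor product rule.

\begin{prop}
\label{prop:split}
If $u \in \R(L)$ and $\varepsilon_a^*(u) = 0$, then $(F_a^*)^k u \sim z_a(k) \otimes u$ for all $k \ge 0$.
\end{prop}

\begin{proof}
On the set of all $z_a(k) \otimes v$ with $k \ge 0$ and $\varepsilon_a^*(v) = 0$, consider the map
\[
z_a(k) \otimes v \longmapsto v_k := (F_a^*)^k v.
\]
It is injective, since $k = \varepsilon_a^*(v_k)$ and $v = (e_a^*)^k v_k$ by Lemma~\ref{lemma:inverse}. It suffices to show, for each $b \in I_0$, that the set is closed under the lowering operator at $b$, and that the map commutes with this operator and preserves $\varepsilon_b$. For $b \ne a$ this is Lemma~\ref{lemma:different}(2).

For $b = a$, put $\varphi = \varphi_a(v) = \kappa_a(v)$. By Lemmas~\ref{lemma:inverse} and~\ref{lemma:same}, the operator $F_a^*$ fixes $\varepsilon_a$ and lowers $\kappa_a$ by $1$ when $\kappa_a > 0$. When $\kappa_a = 0$, it raises $\varepsilon_a$ by $1$ and fixes $\kappa_a$. Therefore
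\[
\kappa_a(v_k) = \max(\varphi - k, 0), \qquad
\varepsilon_a(v_k) = \varepsilon_a(v) + \max(k - \varphi, 0) = \varepsilon_a\bigl(z_a(k) \otimes v\bigr).
\]
If $k \ge \varphi$, then $F_a v_k = v_{k+1}$ by Lemma~\ref{lemma:same}(1). If $k < \varphi$, then $\varepsilon_a^*(F_a v) = 0$ by Lemma~\ref{lemma:same}(2). In that case $\kappa_a(v_j) \ge 2$ for all $j < k$, so $F_a v_k = (F_a^*)^k F_a v$ by Lemma~\ref{lemma:same}(3). Both outcomes agree with~\eqref{eq:tensor}.
\end{proof}

\section{The classical crystal structure}
\label{sec:structure}

We first identify the descendants of a highest weight rigged configuration under the operators $F_a$, and then pass to the operators $f_a$.

\subsection{Removing boxes}

\begin{prop}
\label{prop:infinity}
If all labels of $u \in \R(L)$ are nonnegative, then $u \sim u_\infty$.
\end{prop}

\begin{proof}
The operator $F_a$ changes the labels of the unselected strings by differences of vacancy numbers, and these do not involve $L$. So $F_a$, $\varepsilon_a$ and the assertion are independent of $L$, and we may choose $L$ as we please. We use induction on the number of boxes of $u = (\nu, J)$.

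If $u$ is empty, take $L = 0$. Then $\wt u = 0$ and $\varepsilon_a(u) = \varepsilon_a^*(u) = 0$ for all $a$. Proposition~\ref{prop:split} with $k = 0$ and Lemma~\ref{lemma:absorb}(1) give $u \sim u_\infty$.

Let $u$ be nonempty. Since the symmetrized Cartan matrix of $\g_0$ is positive definite, there is a node $a$ with $\sum_b A_{ab} \absval{\nu^{(b)}} > 0$. For $L = 0$ this says that $p_\infty^{(a)} < 0$. As $\varepsilon_a(u) = 0$ and $\kappa_a(u) \ge 0$, the smallest colabel of an $a$-string is then $-c$ for some $c \ge 1$. Now take $L_1^{(a)} = c - 1$, with all other entries $0$. This raises the colabel of every $a$-string of positive length by $c - 1$, so that $\varepsilon_a^*(u) = 1$.

Let $u' = e_a^* u$. Lemma~\ref{lemma:inverse} gives $u = F_a^* u'$ and $\varepsilon_a^*(u') = 0$, so by Proposition~\ref{prop:split},
\[
u \sim z_a(1) \otimes u'.
\]
Every $\varepsilon_b$ vanishes on the left side. By~\eqref{eq:tensor}, this means that $\varepsilon_b(u') = 0$ for all $b$ and that $1 \le \inner{\alpha_a^\vee}{\wt u'}$. So $u'$ has nonnegative labels and one box fewer than $u$, whence $u' \sim u_\infty$. Lemma~\ref{lemma:absorb}(2) now gives $u \sim u_\infty$.
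\end{proof}

\begin{ex}
In type $C_2^{(1)}$ we have $(\gamma_1, \gamma_2) = (1, 2)$. Let $u$ consist of the $1$-string $(2,0)$ and the $2$-string $(1,0)$. It lies in $\RC^*(L;0)$ when the only nonzero entry of $L$ is $L_2^{(1)} = 1$. The induction runs through
\[
\bigl( \{(2,0)\}, \{(1,0)\} \bigr)
\xrightarrow{\ e_1^*\ } \bigl( \{(1,0)\}, \{(1,0)\} \bigr)
\xrightarrow{\ e_2^*\ } \bigl( \{(1,0)\}, \emptyset \bigr)
\xrightarrow{\ e_1^*\ } ( \emptyset, \emptyset ),
\]
with $c = 2, 1, 2$ in the three steps. None of the steps uses the original multiplicity array.
\end{ex}

\subsection{Highest weight crystals}

\begin{thm}[{\cite[Thm.~3.10]{SS15}}]
\label{thm:main}
Let $\g$ be of any affine type, and let $u \in \RC^*(L;\lambda)$. The graph $X_u$ generated from $u$ by the operators $e_a$ and $f_a$, where $a \in I_0$, is isomorphic to $B(\lambda)$ as a $U_q(\g_0)$-crystal.
\end{thm}

\begin{proof}
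The two types that were set aside reduce to the others by rescaling.

\case{Case $\g \ne A_{2n}^{(2)}, A_{2n}^{(2)\dagger}$}
We use only the following three facts.
\begin{enumerate}[(i)]
\item $u \sim u_\infty$.
\item $e_a F_a v = v$ for all $v$, and $e_a v = 0$ if $\varepsilon_a(v) = 0$.
\item If $v$ is valid, then $F_a v$ is valid if and only if $\varphi_a(v) > 0$.
\end{enumerate}
Fact~(i) is Proposition~\ref{prop:infinity}, and~(ii) comes from Lemma~\ref{lemma:inverse} and Definition~\ref{def:operators}. For~(iii), note that $\kappa_a(v) = \varphi_a(v)$ and that $F_a$ keeps the colabels of the $b$-strings for $b \ne a$. If $\varphi_a(v) > 0$, then $F_a v$ is valid by Lemma~\ref{lemma:same}(2). Otherwise $F_a v = F_a^* v$ has a colabel $-1$.

Let $X$ be the set of elements that can be reached from $u$ by the $f_a$ alone. By~(i), (iii) and Theorem~\ref{thm:kashiwara}(2), there is a bijection $X \to B(\lambda)$ that commutes with the $f_a$ and preserves $\varepsilon_a$ and $\wt$. Let $v \in X$. If $\varepsilon_a(v) = 0$, then $e_a$ kills both $v$ and its image. If $\varepsilon_a(v) > 0$, then the image of $v$ has an incoming $a$-arrow. So $v = f_a v'$ for some $v' \in X$, and $e_a v = v'$ by~(ii). Hence $X = X_u$, and the bijection also commutes with the $e_a$.

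\case{Case $\g = A_{2n}^{(2)\dagger}$}
Double the labels of the $n$-strings and the entries $L_j^{(n)}$. By~\eqref{eq:vacancy_even}, the numbers $p_i^{(1)}, \dotsc, p_i^{(n-1)}, 2p_i^{(n)}$ are the vacancy numbers~\eqref{eq:vacancy} of type $D_{n+1}^{(2)}$ for the new multiplicity array. The weights, the operators and validity become those of that type as well, so the first case applies. (Here and below, $D_2^{(2)}$ and $C_1^{(1)}$ mean $A_1^{(1)}$.)

\case{Case $\g = A_{2n}^{(2)}$}
After the same doubling, we are dealing with the elements of type $D_{n+1}^{(2)}$ whose $n$-strings have even labels, under the operators $F_n' = F_n^2$ and $F_a' = F_a$ for $a < n$. All vacancy numbers at the node $n$ are now even. So the string lengthened by the first factor of $F_n^2$ becomes the only $n$-string with an odd label. This label is minimal by Lemma~\ref{lemma:inverse}, so the second factor lengthens the same string. Our set of elements is therefore closed under the $F_a'$, and with $\varepsilon_n$ and $\varphi_n$ halved it is a crystal of type $C_n$. It remains to check (i)--(iii) for this crystal.

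Fact~(ii) is inherited. So is~(iii): before halving, $\varphi_n$ is even, and by Lemma~\ref{lemma:same} both half steps from a valid element give valid results if $\varphi_n \ge 2$, while neither does if $\varphi_n = 0$. For~(i), let $u_\emptyset$ be the empty configuration. Proposition~\ref{prop:infinity} gives $u \sim u_\emptyset$ with respect to the $F_a$, and hence with respect to the $F_a'$. In the descendants of $u_\emptyset$ under the $F_a'$, all $n$-strings have even length. Halve these lengths and return to the original labels. For $L = 0$, this turns~\eqref{eq:vacancy_even} into the vacancy numbers~\eqref{eq:vacancy} of type $C_n^{(1)}$, and the $F_a'$ into the operators of that type. Thus $u_\emptyset \sim u_\infty$ by Proposition~\ref{prop:infinity} for $C_n^{(1)}$.
\end{proof}

\end{document}
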